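\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sN}{{}^*\mathbb{N}}
\newcommand{\sZ}{{}^*\mathbb{Z}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\Cal}{\mathcal}

\begin{document}

\title[Defining every compact set]{Defining every compact set in expansions of the real line: a criterion and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We generalize the criterion of Hieronymi and Tychonievich for an expansion of the real line to interpret the projective hierarchy. It follows that an expansion of $(\R,<,+)$ by a dense $\omega$-order and a non-affine function with Lipschitz derivative defines every compact set. We show that this fails for every weaker modulus of continuity of the derivative, which answers questions of Hieronymi and Walsberg in the negative. We also show that the expansion of $(\R,<,+)$ by the symmetric Cantor set of ratio $\lambda$ defines every compact set if and only if $1/\lambda$ is not a Pisot number.
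\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a strengthening of \cite[Theorem A]{HT}. A definable set is \textbf{$\omega$-orderable} if it is finite or carries a definable order of type $\omega$.

\begin{thmA}
Let $\Cal R$ be an expansion of $(\R,<)$, let $U$ be an open interval, and let $D\subseteq U$ and $S\subseteq\R^k$ be $\omega$-orderable. Suppose that
\begin{itemize}
\item[(i)] $D$ is dense in $U$,
\item[(ii)] for some $n$ there is a definable family $(Y_s)_{s\in S}$ of subsets of $D^n$ such that the symmetric difference $Y_s\triangle Y_t$ is dense in $U^n$ whenever $s\neq t$.
\end{itemize}
Then all subsets of all powers $S^m$ are definable. Moreover, given (i), condition (ii) holds for $S=D$ if and only if all open subsets of all powers $U^m$ are definable.
\end{thmA}

The criterion in \cite{HT}, like its extension to $\omega$-orders by Fornasiero, Hieronymi and Walsberg \cite[Proposition 3.8]{FHW}, asks for a function that marks off, inside any interval, a subinterval for each element of a given initial segment of $D$. Theorem A only asks that two elements at a time be told apart, at places that may depend on the pair. It also allows $S$ to be unrelated to $D$, and our applications depend on this freedom. We derive the earlier criteria from Theorem A in Section 3.\\

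An $\omega$-orderable subset of $\R$ that is dense in some open interval is called a \textbf{dense $\omega$-order}. In the presence of addition, it is enough to tell elements apart near a single point.

\begin{thmB}
Let $\Cal R$ be an expansion of $(\R,<,+)$ that defines a dense $\omega$-order. Let $S$ be $\omega$-orderable and let $(X_s)_{s\in S}$ be a definable family of closed subsets of $\R^n$, no two of which agree on a neighborhood of $0$. Then all subsets of all powers $S^m$ are definable. If $S$ is a somewhere dense subset of $\R$, then $\Cal R$ defines every compact set.
\end{thmB}

A dense $\omega$-order alone does not make every compact set definable; see for example \cite{two}. Following Hieronymi and Walsberg \cite{HW}, an expansion of $(\R,<,+)$ is \textbf{type B} if it defines a dense $\omega$-order but not every compact set. A type B structure does not define multiplication \cite{discrete,HT}. More generally, by \cite[Facts 1.1 and 1.3]{HW}, which build on Marker, Peterzil and Pillay \cite{MPP}, every $C^2$ function on an interval that it defines is affine. Theorem B lowers the smoothness needed.

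\begin{thmC}
Let $\Cal R$ be an expansion of $(\R,<,+)$ that defines a dense $\omega$-order and a non-affine $C^1$ function $f$ on an open interval. If $f'$ is Lipschitz, or more generally maps Lebesgue null sets to null sets, then $\Cal R$ defines every compact set.
\end{thmC}

One would like to drop the smoothness assumption altogether. Hieronymi and Walsberg ask whether every continuous function on an interval that is definable in a type B structure is locally affine on a dense open set \cite[Question 1.4]{HW}. They show that this is equivalent to asking whether every continuous, nowhere locally affine function defines over $(\R,<,+)$ an ordered field on an interval, and they count this among the main open problems about such expansions. They also ask whether every non-affine $C^1$ function defines such a field. The first question has a positive answer for functions recognized by B\"uchi automata \cite{CRF}, and the second for structures that define no copy of second-order arithmetic \cite[Theorem F]{HW}. In general both answers are negative, and the Lipschitz condition cannot be relaxed to any weaker modulus.

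\begin{thmD}
Let $\Omega:\R_{>0}\to\R_{>0}$ be nondecreasing with $\lim_{t\to0}\Omega(t)/t=\infty$. There is a type B expansion of $(\R,<,+,\Z)$ that defines functions $f,T:\R\to\R$ such that
\begin{itemize}
\item[(1)] $f$ is $C^1$ and affine on no interval, and $|f'(x)-f'(y)|\leq\Omega(|x-y|)$ for all $x\neq y$,
\item[(2)] $T$ is continuous and nowhere differentiable.
\end{itemize}
\end{thmD}

Our last application concerns fractals. For $0<\lambda<1/2$, let
$$
C_\lambda:=\Big\{\sum_{i\geq1}\epsilon_i\lambda^i \ : \ \epsilon_i\in\{0,1\}\Big\}.
$$
A Pisot number is a real algebraic integer greater than $1$ whose other conjugates all have modulus less than $1$.

\begin{thmE}
The structure $(\R,<,+,C_\lambda)$ defines every compact set if and only if $1/\lambda$ is not a Pisot number.
\end{thmE}

The Pisot case follows from work of Charlier, Leroy and Rigo \cite{CLR}; our contribution is the converse. Earlier results of this kind for self-similar Cantor sets needed an irrational scalar \cite[Corollary 3.10]{FHW} or a second Cantor set \cite[Theorem B]{BH}.\\

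Let us describe the proofs and what they owe to earlier work. The device of storing a sequence in the best approximations of finitely many real parameters comes from \cite{discrete,HT}. We use it to store tests rather than elements of $S$, and recover each element as the first one to pass a finite block of tests. There is a precedent in the undecidability results of Elgot and Rabin \cite{ER} and Thomas \cite{thomas}, whose connection with \cite{HT} is explained in \cite{BH}. Comparing derivatives through small increments, as we do for Theorem C, goes back to \cite{MPP} and is also used in \cite{HW}. In Theorem D, the function $T$ is a lacunary version of the Takagi--van der Waerden function, and $f$ is a sum of functions whose graphs bend only near the points of finer and finer lattices. To see that some compact set is not definable, we construct an automorphism of an ultrapower.\\

Section 2 contains the definitions and three lemmas. The theorems are proved in Section 3, and in Section 4 we discuss their optimality and a question that we leave open.

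\subsection*{Notation} Throughout, $\N=\{1,2,\dots\}$ and definable means definable with parameters. We write $\|x\|$ for the distance from $x$ to the nearest integer and $|\phi|_\infty$ for the supremum of $|\phi|$. Given an order $\prec$ on $D$, we set $D_{\preceq d}:=\{e\in D:e\preceq d\}$. Results from \cite{FHW,HW} are numbered as in the arXiv versions.

\section{Definitions}

Fix an expansion $\Cal R$ of $(\R,<)$, an open interval $U$, and a dense definable subset $D$ of $U$ with a definable order $\prec$ of type $\omega$. Definable subsets, cartesian powers and definable images of $\omega$-orderable sets are again $\omega$-orderable \cite[Fact 3.2]{FHW}.

\begin{defn}
A set $S\subseteq\R^k$ is \textbf{full} if every subset of $S^m$ is definable for every $m\in\N$.
\end{defn}

\begin{lem}\label{full}
Let $S$ be full.
\begin{itemize}
\item[(1)] The image of a power of $S$ under a definable map is full.
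\item[(2)] If $S\subseteq\R$ is dense in an open interval $V$, then all open subsets of all $V^m$ are definable. If in addition $\Cal R$ expands $(\R,<,+)$, then every compact set is definable.
\end{itemize}
\end{lem}
\begin{proof}
For (1), a subset of a power of the image is the image of a subset of a power of $S$. For (2), an open subset of $V^m$ is a union of open boxes with endpoints in $S$, and these boxes are indexed by a subset of $S^{2m}$. Any compact subset of $\R^m$ can be moved into $V^m$ by dividing by an integer and translating.
\end{proof}

The sets $E_i$ in the next lemma need not be definable.

\begin{lem}\label{code}
For each $i\in\N$, let $E_i\subseteq D^n$ be dense in $U^n$. Then there are a definable subset $Z=\{d_1\prec d_2\prec\cdots\}$ of $D$ and a definable map $\pi:Z\to D^n$ such that $\pi(d_i)\in E_i$ for all $i$.
\end{lem}
\begin{proof}
We construct $d_i\in D$, $x_i\in E_i$ and bounded open intervals $J_{i,0},\dots,J_{i,n}\subseteq U$ such that $d_i$ is the left endpoint of $J_{i,0}$. Begin with any $d_0\in D$ and any such intervals.

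Let $i\geq1$. Pick $x_i\in E_i\cap(J_{i-1,1}\times\dots\times J_{i-1,n})$. Initial segments of $(D,\prec)$ are finite, so there is $b\in J_{i-1,0}$ such that every element of $D\cap(d_{i-1},b)$ is $\prec$-larger than $d_{i-1},x_{i,1},\dots,x_{i,n}$. Let $d_i$ be the $\prec$-least element of $D\cap(d_{i-1},b)$, and set $J_{i,0}:=(d_i,b)$. For $j\geq1$, let $J_{i,j}$ be an open interval with left endpoint $x_{i,j}$ that is disjoint from $D_{\preceq d_i}$ and whose closure lies in $J_{i-1,j}$.

For $j=0,\dots,n$, there is $c_j\in\bigcap_iJ_{i,j}$ by compactness. For $i,j\geq1$ we have
$$
x_{i,j}=\max\{e\in D_{\preceq d_i}:e<c_j\},
$$
the maximum being taken with respect to $<$. So it remains to define $\{d_i:i\in\N\}$. We claim that this set equals
$$
Z:=\{d\in D\cap(d_0,c_0) \ : \ d\prec e\hbox{ for all }e\in D\cap(d,c_0)\}.
$$
Since $d_i$ is the $\prec$-least element of $D\cap(d_{i-1},c_0)$, the set $Z$ contains $d_i$ and is disjoint from $(d_{i-1},d_i)$. An element of $D\cap(d_0,c_0)$ lying to the right of every $d_i$ would be $\prec$-larger than every $d_i$, which is impossible. This proves the claim.
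\end{proof}

The rest of this section is needed only for Theorem D.

\begin{defn}
A $C^1$ function $\phi:\R\to\R$ of period $1$ is a \textbf{spline} with \textbf{denominator} $L\in\N$ if, on each interval $[i/L,(i+1)/L]$ with $i\in\Z$, it is a polynomial of degree at most $2$ with coefficients in $\frac1L\Z$. We write $\Gamma(\phi)$ for the union of those closed intervals on which the degree is $2$.
\end{defn}

Multiples of denominators are denominators, and $\Gamma(\phi)$ does not depend on $L$. Bounds on $\phi''$ are meant to hold away from the breakpoints. The periodic extension $\phi_0$ of $x(1-2|x|)$ from $[-1/2,1/2]$ is a nonzero spline that vanishes at $0$.

The next lemma moves the curved part of a spline close to a lattice. It is essential that the bound on $\psi''$ does not depend on $N$.

\begin{lem}\label{spline}
Let $\phi$ be a spline with denominator $L$, and let $M,k,N\in\N$ satisfy $|\phi''|\leq M$, $k\geq2$ and $L\mid N$. Set $q:=LN^2$. There is a spline $\psi$ such that
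\begin{itemize}
\item[(a)] $\Gamma(\psi)\subseteq\Gamma(\phi)$, and $\psi=\phi$ outside $\Gamma(\phi)$,
\item[(b)] $\psi=\phi$ and $\psi'=\phi'$ on $\frac1N\Z$, and each period of $\phi$ in $\frac1N\Z$ is a period of $\psi$,
\item[(c)] $|\psi'-\phi'|\leq M/N$ and $|\psi''|\leq M^2Lk^3$,
\item[(d)] $\|qx\|\leq1/k$ and $\|q\psi(x)\|\leq2/k$ for all $x\in\Gamma(\psi)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $a<b$ be consecutive points of $\frac1N\Z$, and let $c$ be the value of $\phi''$ between them. Set $\ell:=1/(kMLN)$, and for $e\in\{a,b\}$ let
$$
G_e:=\{x\in[a,b] : |x-e|\leq\ell,\ \|q(x-e)\|\leq1/k,\ \|q\phi'(e)(x-e)\|\leq1/k\}.
$$
This is a finite union of closed, possibly degenerate, intervals with rational endpoints. Its measure is at least $\ell/k^2$. To see this, cover $(\R/\Z)^2$ by $k^2$ closed squares of side $1/k$. The preimage $H\subseteq[0,\ell]$ of one of them under $h\mapsto(qh,q\phi'(e)h)$ has measure at least $\ell/k^2$, and $G_e$ contains every $x\in[a,b]$ with $|x-e|\in H-\min H$.

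The sets $G_a$ and $G_b$ lie in opposite halves of $[a,b]$. So some rational convex combination $\rho$ of the uniform probability densities on $G_a$ and $G_b$ has mean $(a+b)/2$. Define $\psi$ on $[a,b]$ by
$$
\psi(a)=\phi(a),\qquad\psi'(a)=\phi'(a),\qquad\psi''=c\rho/N.
$$
On $[a,b]$ the functions $\psi''$ and $\phi''$ have the same integral and the same first moment. Hence $\psi'(b)=\phi'(b)$ and $\psi(b)=\phi(b)$, and the pieces join to a spline satisfying (a) and (b).

On $[a,b]$, both $\psi'$ and $\phi'$ stay between $\phi'(a)$ and $\phi'(b)$, which differ by at most $M/N$. Together with $\rho\leq k^2/\ell$, this gives (c). Finally, each $x\in\Gamma(\psi)$ lies in one of the sets $G_e$, and then
$$
|\psi(x)-\phi(e)-\phi'(e)(x-e)|\leq\frac{\ell M}{N}=\frac1{kq}.
$$
As $qe$ and $q\phi(e)$ are integers, (d) follows.
\end{proof}

\section{Proofs}

\subsection*{Proof of Theorem A}
Assume (i) and (ii). We may suppose that $S$ is infinite. Fix $m$ and a definable order of type $\omega$ on $S^m$. Let
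$$
O:=\{(d,e)\in D^2:d\prec e\}.
$$
Both $O$ and $D^2\setminus O$ are dense in $U^2$. A \textbf{test} is a tuple
$$
(y,w_1,\dots,w_m,v)\in D^n\times(D^2)^m\times D^2.
$$
It is \textbf{final} if $v\in O$. We say that $s\in S^m$ \textbf{passes} it if
$$
y\in Y_{s_j}\Longleftrightarrow w_j\in O\qquad\hbox{for }j=1,\dots,m.
$$
Let $E(s)$ be the set of final tests that $s$ passes. For $t\in S^m\setminus\{s\}$, let $E(s,t)$ be the set of non-final tests that $s$ passes and $t$ does not. These sets are dense in $U^{n+2m+2}$. Indeed, to find an element of $E(s,t)$ in a given box, take $j$ with $s_j\neq t_j$ and choose $y\in Y_{s_j}\triangle Y_{t_j}$. Then choose $w_1,\dots,w_m$ so that $s$ passes, and choose $v\notin O$. For $E(s)$, any $y$ will do, and we choose $v\in O$.

Let $A=\{a_1,a_2,\dots\}$ be a nonempty subset of $S^m$, with repetitions allowed. For $i=1,2,\dots$ in turn, list the sets $E(a_i,t)$ for the finitely many $t$ preceding $a_i$, followed by $E(a_i)$. Lemma \ref{code}, applied to the resulting sequence, gives a definable set $Z$ and a definable map $\pi$ from $Z$ to the set of tests.

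Cut $(Z,\prec)$ into finite blocks, ending a block at each $d$ for which $\pi(d)$ is final. Lying in the same block is a definable relation. The tuple $a_i$ passes $\pi(d)$ for every $d$ in the $i$-th block, and each tuple preceding $a_i$ fails one of these tests. So $A$ consists of those $s\in S^m$ that are, for some block, the least tuple passing all tests of that block. Hence $A$ is definable, and $S$ is full.

If $S=D$, then all open subsets of all $U^m$ are definable by Lemma \ref{full}. Conversely, suppose that these sets are definable, and let $u_i\in U$ increase to $\sup U$. For any sequence $(a_i)$ in $U^2$, the set $\{(u_i,a_i):i\in\N\}$ is closed in $U^3$. So every countable subset of $U^2$ is definable, and any family $(Y_s)_{s\in D}$ of pairwise disjoint dense subsets of $D$ satisfies (ii). \qed

\subsection*{A first application of Theorem A}
We recover the earlier criteria. Suppose that $\Cal R$ defines an order $(S,\sqsubset)$ of type $\omega$ and maps $f:S\to\R$ and $g:\R^3\times S\to S$ with the following properties. The set $f(S)$ is dense in $U$, and whenever $a<b$ are in $U$ and $e\sqsubseteq d$, the function $g(\cdot,a,b,d)$ has the constant value $e$ on some open subinterval of $(a,b)$. This covers \cite[Theorem A]{HT}, where $S$ is closed and discrete, and \cite[Proposition 3.8]{FHW}, where $f$ is the identity.

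Let $D:=f(S)\cap U$, let $\iota(y)$ be the least preimage of $y\in D$, and order $D$ through $\iota$. For $e\in S$, let $Y_e$ be the set of $(x,y)\in D^2$ such that $x$ lies strictly between two $<$-consecutive elements $a<b$ of $D_{\preceq y}$ and $g(x,a,b,\iota(y))=e$. These sets are pairwise disjoint. Given open intervals $I,J\subseteq U$, take $y\in D\cap J$ so large in $\prec$ that $e\sqsubseteq\iota(y)$ and $D_{\preceq y}$ has two elements in $I$. The assumption on $g$ then gives $x\in I$ with $(x,y)\in Y_e$. So each $Y_e$ is dense in $U^2$. By Theorem A and Lemma \ref{full}, $S$ is full and all open subsets of all $U^m$ are definable.

\subsection*{Proof of Theorem B}
Let $D$, $U$ and $\prec$ be as in Section 2. For $x,y\in D$, set $\tau(x,y):=x-e$, where $e$ is the element of $D_{\preceq y}$ nearest to $x$ (the left one in case of a tie). Let $Y_s$ be the set of $(x_1,\dots,x_{2n},y)\in D^{2n+1}$ such that $X_s$ meets the open box
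\begin{equation}\label{box}
\prod_{j=1}^n\big(\tau(x_{2j-1},y),\tau(x_{2j},y)\big).
\end{equation}
We check condition (ii) of Theorem A. Let $s\neq t$, and let $I_1,\dots,I_{2n},J$ be open subintervals of $U$. Pick $e_j\in D\cap I_j$, and then $y\in D\cap J$ with $e_j\preceq y$ for all $j$. There is $\eta>0$ such that $(e_j-\eta,e_j+\eta)\subseteq I_j$ and $\tau(x,y)=x-e_j$ for all $x\in D$ in this interval.

After exchanging $s$ and $t$ if necessary, there is $z\in(-\eta,\eta)^n$ in $X_s\setminus X_t$. Since $X_t$ is closed and $D$ is dense in $U$, we can choose $x_j\in D\cap(e_j-\eta,e_j+\eta)$ so that the box \eqref{box} contains $z$ and misses $X_t$. Thus $Y_s\triangle Y_t$ meets $I_1\times\dots\times I_{2n}\times J$. Now apply Theorem A and Lemma \ref{full}. \qed

\subsection*{Proof of Theorem C}
Let $D$, $U$ and $\prec$ be as in Section 2. Choose an interval $[a,b]$ in the domain of $f$, shorter than $U$, on which $f'$ is not constant. After translating $D$, we may assume that $[a,b]\subseteq U$. Take $\eta>0$ such that $f$ is defined on $[a-\eta,b+\eta]$. For $s\in D\cap[a,b]$, let
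$$
X_s:=\{(h,f(s+h)-f(s)):|h|\leq\eta\}.
$$
Call $s$ and $t$ equivalent if $X_s$ and $X_t$ agree on a neighborhood of $0$, and let $S$ consist of the $\prec$-least element of each class. The set $S$ is definable, and it is full by Theorem B.

Equivalent points have the same derivative, so $f'(S)=f'(D\cap[a,b])$. By compactness, $f'$ maps the closure $\overline S$ onto the nondegenerate interval $f'([a,b])$. Therefore $\overline S$ has positive measure, and $\overline S-\overline S$ contains an interval by the Steinhaus theorem. Hence $S-S$ is somewhere dense. By Lemma \ref{full}, $S-S$ is full and every compact set is definable. \qed

\subsection*{Proof of Theorem D}
We construct positive integers $q_n,M_n,L_n$, reals $t_n>0$ and splines $f_{m,n}$ with $|f_{m,n}''|\leq M_n$. We put $f_{m,n}:=0$ for $0\leq n<m^3$, and write $Q_m:=q_{m^3}$. Each $t_n$ is taken so small that
\begin{equation}\label{tn}
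t_n\leq t_{n-1}/2\quad\hbox{and}\quad(nM_n+4)t\leq\Omega(t)\hbox{ for all }t\in(0,t_n],
\end{equation}
where $t_0:=1$.

Set $q_1=M_1=1$ and choose $t_1$. Let $f_{1,1}$ be a nonzero rational multiple of $\phi_0$ with $|f_{1,1}'|\leq t_1$ and $|f_{1,1}''|\leq1$. For $n\geq2$, proceed in the following order.
\begin{itemize}
\item[(A)] Let $L_{n-1}$ be a common denominator of the $f_{m,n-1}$ that is divisible by $(2q_{n-1}^2)!$. Set $k_n:=2^{L_{n-1}}$ and $M_n:=M_{n-1}^2L_{n-1}k_n^3$, and choose $t_n$.
\item[(B)] Let $N_n\geq k_n$ be a multiple of $L_{n-1}$ with $nM_{n-1}/N_n\leq t_n/2$, and set $q_n:=L_{n-1}N_n^2$.
\item[(C)] For $m^3<n$, obtain $f_{m,n}$ from $f_{m,n-1}$ by Lemma \ref{spline}, applied with $L_{n-1}$, $M_{n-1}$, $k_n$ and $N_n$.
\item[(D)] If $n=m^3$, let $f_{m,n}$ be a nonzero rational multiple of $\phi_0(q_nx)$ with $|f_{m,n}'|\leq t_n/2$ and $|f_{m,n}''|\leq1$.
\end{itemize}
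Note that $2q_{n-1}\mid L_{n-1}\mid N_n\mid q_n$, that $4\leq k_n\leq q_n$, and that $L_n\geq q_n^2\geq n$. For all $n\geq1$,
\begin{equation}\label{step}
\sum_m|f_{m,n}'-f_{m,n-1}'|_\infty\leq t_n.
\end{equation}
All $f_{m,n}$ vanish at $0$. So $f_m:=\lim_nf_{m,n}$ and $f:=\sum_mf_m$ converge in the $C^1$ norm. With $\Gamma_{m,n}:=\Gamma(f_{m,n})$, the following statements hold.
\begin{itemize}
\item[(I)] Each $f_m$ is nonzero, vanishes at $0$ and has period $1/Q_m$. Moreover, $\sum_m|f_m'|_\infty\leq2t_1\leq1$.
\item[(II)] For $n\geq m^3$, the closed sets $\Gamma_{m,n}$ decrease with $n$. Outside $\Gamma_{m,n}$, the function $f_m$ equals $f_{m,n}$, and so is locally affine with coefficients in $\frac1{L_n}\Z$.
\item[(III)] If $n>m^3$ and $x\in\Gamma_{m,n}$, then $\|q_nx\|\leq1/k_n$ and $\|q_nf_m(x)\|\leq4/k_n$.
\end{itemize}
Statement (I) follows from \eqref{step} and Lemma \ref{spline}(b). Here $f_m\neq0$ because $f_m'$ agrees with the nonzero piecewise affine function $f_{m,m^3}'$ at all its breakpoints. Statement (II) follows from Lemma \ref{spline}(a). The first inequality of (III) is part of Lemma \ref{spline}(d), and it shows that $x$ is within $2/(k_nq_n)$ of a boundary point $e$ of $\Gamma_{m,n}$. By continuity $f_m(e)=f_{m,n}(e)$. The second inequality now follows from Lemma \ref{spline}(d) and $|f_m'|\leq1$.

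Finally, set
$$
T(x):=\sum_{m\geq1}\frac{\|Q_mx\|}{Q_m}.
$$

\begin{prop}
The functions $f$ and $T$ satisfy (1) and (2) of Theorem D.
\end{prop}
\begin{proof}
Let $t:=|x-y|$. The function $\sum_mf_{m,n}'$ is $nM_n$-Lipschitz and differs from $f'$ by at most $2t_{n+1}$. So if $t_{n+1}<t\leq t_n$, then by \eqref{tn}
$$
|f'(x)-f'(y)|\leq nM_nt+4t_{n+1}\leq\Omega(t).
$$
If $t>t_1$, then $|f'(x)-f'(y)|\leq4t_1\leq\Omega(t_1)\leq\Omega(t)$.

Suppose that $f$ is affine on an open interval $J$. Let $m$ be large and $n:=m^3+1$. By (II) and (III), $J$ contains an open interval of length $1/(2q_n)$ on which $f_1,\dots,f_m$ are affine. Then $\sum_{j>m}f_j$ is affine on an interval longer than its period $1/Q_{m+1}$. It is therefore constant, and hence zero. This holds for all large $m$, contradicting (I).

The function $T$ is continuous by uniform convergence. Consider an interval $[i/(2Q_m),(i+1)/(2Q_m)]$ containing a given point $x$. On it, the first $m$ terms of $T$ are affine with slope $\pm1$, and the other terms vanish at both endpoints. So the difference quotient of $T$ across this interval is an integer with the parity of $m$. These quotients do not converge, and hence $T$ is not differentiable at $x$.
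\end{proof}

Let $\Lambda:=\{(1/Q_m,x):m\in\N,\ Q_mx\in\Z\}$ and
$$
\Cal S:=(\R,<,+,\Lambda,f,T).
$$
As $Q_1=1$, this structure defines $\Z$. It also defines $P:=\{1/Q_m:m\in\N\}$ and $D:=[0,1]\cap\bigcup_m\frac1{Q_m}\Z$. Ordering the elements $x$ of $D$ first by the least $m$ with $Q_mx\in\Z$ and then by $<$ shows that $D$ is a dense $\omega$-order.

The graph of any map $P\to D$ is the intersection of a compact set with $\R_{>0}\times\R$. So the following proposition completes the proof of Theorem D.

\begin{prop}
No surjection $h:P\to D$ is definable in $\Cal S$.
\end{prop}
\begin{proof}
Suppose that $h$ is definable from parameters $p_1,\dots,p_r$. Let $\sR$ be a nonprincipal ultrapower of $\R$ over $\N$. All the sequences, sets and functions above extend to $\sR$, and we use their properties by transfer. We will find an automorphism $\sigma$ of ${}^*\Cal S$ that fixes $p_1,\dots,p_r$ and every element of ${}^*P$, but moves an element of ${}^*D$. This is a contradiction, since $\sigma$ must commute with $h$.

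Fix an infinite $\nu\in\sN$, and set
$$
\mu:=\nu^3+\nu^2,\qquad W:=\{n\in\sN:\nu^3<n\leq\mu\}.
$$
For $n\in W\cup\{\mu+1\}$, let $K_n$ be the set of fractions $a/b$ with $a\in\sZ$ and $b\in\sN$ such that $|a|,b\leq L_{n-1}^j$ for some standard $j$. The $K_n$ form an increasing chain of fields, each containing all integers of absolute value at most $\nu$. Since $L_{n-1}\geq\nu$ is infinite, every standard root of $k_n$ exceeds every standard power of $L_{n-1}$.

Set $K:=K_{\mu+1}$ and $u:=1/q_{\mu+1}$, and let $B$ be the convex hull of the group $Ku$. Then $B$ is a convex subgroup of $\sR$ that contains $1/Q_{\nu+1}$. An element of $K$ has a denominator $b\leq q_{\mu+1}$, and so $bq_{\mu+1}\mid L_{\mu+1}\mid Q_{\nu+1}$. Hence
\begin{equation}\label{Ku}
Ku\subseteq B\cap\tfrac1{Q_{\nu+1}}\sZ.
\end{equation}

For $n\in W$, let $V_n$ be the $K_n$-subspace of $\sR$ spanned by $p_1,\dots,p_r$ and all $x$ with $\|q_nx\|\leq1/k_n$. It contains $\frac1{q_n}\sZ$ and all $x$ with $|x|\leq4\nu/(k_nq_n)$, and therefore all $x$ with $\|q_nx\|\leq4\nu/k_n$. It also contains $B$, because $|x|\leq1/L_\mu\leq1/(k_nq_n)$ for $x\in B$.\\

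\noindent\emph{Claim 1. There is $z\in{}^*D$ such that $z\notin V_n$ for all $n\in W$.}

Set $H_n:=k_n^{1/(r+3)}$. Clearing denominators, we see that each $x\in V_n$ satisfies
$$
\big\|q_n(bx-a_1p_1-\dots-a_rp_r)\big\|\leq H_n/k_n
$$
for some $b\in\sN$ and $a_1,\dots,a_r\in\sZ$ of absolute value at most $H_n$. The set of $x\in{}^*[0,1]$ with this property is internal, uniformly in $n$, and its internal Lebesgue measure is at most
$$
H_n(3H_n)^r\cdot\frac{2H_n}{k_n}=\frac{2\cdot3^r}{H_n}\leq\nu^{-3}.
$$
As $W$ has $\nu^2$ elements, some $z_0\in{}^*[0,1]$ lies in no $V_n$. Round $z_0$ down to $z\in\frac1{Q_{\nu+1}}\sZ$. Then $z\in{}^*D$ and $z_0-z\in B$, which proves the claim.\\

Let $F:=\sum_{m\leq\nu}f_m$ and $\Gamma:=\bigcup_{m\leq\nu}\Gamma_{m,\mu}$. Set $\kappa(x):=F'(x)$ for $x\notin\Gamma$, and $\kappa(x):=0$ for $x\in\Gamma$. By (I) and (II), $\kappa(x)\in K$.\\

\noindent\emph{Claim 2. There is an additive map $\chi:\sR\to K$ such that}
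\begin{itemize}
\item[(a)] $\chi(z)=1$, \emph{and $\chi$ vanishes on} $\{p_1,\dots,p_r\}\cup B\cup\Gamma\cup\frac1{2Q_\nu}\sZ$,
\item[(b)] $\chi(sx)=s\chi(x)$ \emph{for all $x$ and all $s\in\sZ$ with} $|s|\leq\nu$,
\item[(c)] $\chi(F(x))=\kappa(x)\chi(x)$ \emph{for all} $x$.
\end{itemize}

Together with additivity, these conditions form a system of linear equations over $K$ in the unknowns $\chi(x)$, each involving finitely many unknowns. Such a system is solvable as soon as all its finite subsystems are. So it suffices to find an additive map satisfying (a) and (b), and satisfying (c) for all $x$ in a given finite set $X$.

Call $n\in W$ \emph{bad} if $x\in\Gamma_{m,n-1}\setminus\Gamma_{m,n}$ for some $x\in X$ and $m\leq\nu$. By (II), each pair $(x,m)$ accounts for at most one bad $n$. The internal set of bad $n$ thus has at most $|X|\nu<\nu^2$ elements. Fix $n\in W$ that is not bad. By Claim 1 there is a $K_n$-linear map $\chi:\sR\to K_n$ that vanishes on $V_n$ and sends $z$ to $1$. It satisfies (b). It satisfies (a) because $2Q_\nu\mid q_n$ and because $\Gamma\subseteq V_n$ by (II) and (III).

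Let $x\in X$, and let $\Sigma$ be the internal set of $m\leq\nu$ with $x\in\Gamma_{m,n}$. By (III),
$$
\Big\|q_n\sum_{m\in\Sigma}f_m(x)\Big\|\leq4\nu/k_n,
$$
so $\sum_{m\in\Sigma}f_m(x)\in V_n$. For the remaining $m\leq\nu$ we have $x\notin\Gamma_{m,n-1}$, since $n$ is not bad. By (II), the sum of the corresponding $f_m(x)$ is $sx+c$, where $s,c\in\frac1{L_{n-1}}\sZ$ and $s$ is the sum of the corresponding $f_m'(x)$. Then $c\in V_n$, and $s\in K_n$ since $|s|\leq1$. Therefore
$$
\chi(F(x))=s\chi(x).
$$
If $\Sigma$ is empty, then $x\notin\Gamma$ and $s=\kappa(x)$. Otherwise $x\in V_n$ by (III), and $\chi(x)=0$. In both cases (c) holds at $x$. This proves Claim 2.\\

Define $\theta(x):=\chi(x)u$ and $\sigma(x):=x+\theta(x)$. The additive map $\theta$ takes values in $B$ and vanishes on $B$. So $\sigma$ is a group automorphism with inverse $x\mapsto x-\theta(x)$. A positive element either lies in $B$ and is fixed, or exceeds all of $B$ and has a positive image. Thus $\sigma$ preserves $<$.

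By (a), $\sigma$ fixes the $p_i$ and moves $z$. It fixes $1/Q_m$ for every $m\in\sN$, because this element lies in $\frac1{2Q_\nu}\sZ$ if $m\leq\nu$ and in $B$ if $m>\nu$. Both $\sigma$ and $\sigma^{-1}$ map $\frac1{Q_m}\sZ$ into itself, by (a) if $m\leq\nu$ and by \eqref{Ku} if $m>\nu$. So $\sigma$ preserves $\Lambda$.

It remains to show that $\sigma$ commutes with $f$ and $T$. Let $G$ be the sum of the first $\nu$ terms of $T$, and let $R$ be either $f-F$ or $T-G$. Then $R$ has period $1/Q_{\nu+1}$ and $|R|\leq1/Q_{\nu+1}$. By \eqref{Ku} and (a),
$$
R(\sigma(x))=R(x)=\sigma(R(x)).
$$
So we only need to consider $G$ and $F$.

On a closed interval between consecutive points of $\frac1{2Q_\nu}\sZ$, we have $G(x)=sx+c$ with $s\in\sZ$, $|s|\leq\nu$ and $c\in\frac1{Q_\nu}\sZ$. The map $\sigma$ preserves this interval and fixes $c$. By (b), it commutes with $G$.

As for $F$, we have
$$
F(\sigma(x))=F(x)+\kappa(x)\theta(x).
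$$
This is clear if $\theta(x)=0$. If $\theta(x)\neq0$, then $x+B$ is disjoint from $\Gamma$ by (a), and so $F$ is affine with slope $\kappa(x)$ on the segment from $x$ to $\sigma(x)$. By (c), the right-hand side equals $\sigma(F(x))$. Hence $\sigma$ is the required automorphism.
\end{proof}

\subsection*{Proof of Theorem E}
Let $\beta:=1/\lambda$ and $P:=\{\lambda^n:n\in\N\}$. Let $E_n$ be the set of sums $\sum_{i=1}^n\epsilon_i\lambda^i$ with $\epsilon_i\in\{0,1\}$, so that $E_0=\{0\}$, and let $E:=\bigcup_nE_n$. Since $\sum_{i>n}\lambda^i<\lambda^n$, the elements of $C_\lambda$ are ordered lexicographically by their digits.

We first recover the digits from the gaps of $C_\lambda$, as is done for integer bases in \cite[Section 2]{BH}. The bounded complementary intervals of $C_\lambda$ have lengths $g_n:=\lambda^n(1-2\lambda)/(1-\lambda)$. The right endpoints of those of length $g_n$ form the set $E_n\setminus E_{n-1}$, whose minimum is $\lambda^n$. So $(\R,<,+,C_\lambda)$ defines $P$, and defines $E_n$ uniformly in $\lambda^n$. In particular, $P$ and $E$ are $\omega$-orderable. The $n$-th digit of $x\in E$ is $1$ exactly when $\max(E_n\cap[0,x])\notin E_{n-1}$, and this is a definable condition on $(x,\lambda^n)$. Fix an integer $k\geq\beta$. Expansions in base $\beta$ show that the $k$-fold sum $D:=E+\dots+E$ is dense in $(0,1)$. So $D$ is a dense $\omega$-order.\\

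Suppose that $\beta$ is not a Pisot number. Let $\ell(j)$ be the least positive number of the form $\sum_{i=0}^{j-1}\epsilon_i\beta^i$ with integers $|\epsilon_i|\leq k$. By Feng \cite[Theorem 1.1]{feng}, the set of all these sums, as $j$ varies, is dense in $\R$ whenever $1<\beta<k+1$ and $\beta$ is not a Pisot number. So $\ell(j)\to0$. For $a\in\N$, consider the closed set
$$
X_{\lambda^a}:=\{(0,0)\}\cup\{(\lambda^n,\lambda^n\ell(n-a)):n>a\}.
$$
The number $\lambda^n\ell(n-a)$ is the least positive difference between two sums of $k$ elements of $E_n\cap[0,\lambda^a)$. Hence $(X_p)_{p\in P}$ is a definable family. If $a\neq b$ and the sets $X_{\lambda^a}$ and $X_{\lambda^b}$ agreed near $0$, then $\ell(n-a)=\ell(n-b)$ for all large $n$. The positive sequence $\ell$ would be eventually periodic, and could not tend to $0$. So $P$ is full by Theorem B.

Enumerate $E$ as $e_1,e_2,\dots$. Since $P$ is full, the set of $(\lambda^j,\lambda^n)$ such that the $n$-th digit of $e_j$ is $1$ is definable. Thus the map $\lambda^j\mapsto e_j$ is definable. By Lemma \ref{full}, $E$ and $D$ are full, and every compact set is definable.\\

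Now suppose that $\beta$ is a Pisot number. Let $\Cal R_\beta$ be the expansion of $(\R,<,+,1)$ by the predicates that give the digit of the greedy $\beta$-expansion of $x$ at a power $y$ of $\beta$. By \cite[Section 4]{CLR}, if a set is definable in $\Cal R_\beta$ without parameters, then the $\beta$-expansions of its elements form a language accepted by a B\"uchi automaton. The expansions defining $C_\lambda$ are greedy, so $C_\lambda$ is definable in $\Cal R_\beta$.

If $(\R,<,+,C_\lambda)$ defined every compact set, then $\Cal R_\beta$ would define the map $\lambda^n\mapsto\lambda^{2n}$ on $P$. This map is determined by a first-order recursion along $P$. Quantifying over the parameters, we could therefore define it without parameters. But an automaton that accepts $(\lambda^n,\lambda^{2n})$ for a sufficiently large $n$ also accepts $(\lambda^n,\lambda^j)$ for some $j>2n$, by pumping the zeros between the two digits $1$. This is a contradiction. \qed

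\section{Remarks about optimality}

\subsection*{1} Theorems C and D together decide every modulus of continuity. Let $\Omega:\R_{>0}\to\R_{>0}$ be nondecreasing. If $\liminf_{t\to0}\Omega(t)/t<\infty$, then a continuous function on an interval with modulus $\Omega$ is Lipschitz. So some type B structure defines a non-affine $C^1$ function whose derivative has modulus $\Omega$ if and only if $\Omega(t)/t\to\infty$ as $t\to0$. For instance, the derivative can be H\"older continuous of every exponent less than $1$.

\subsection*{2} The same threshold governs the definability of a field, with no assumption about $\omega$-orders. An expansion of $(\R,<,+)$ is \emph{field-type} if it defines operations on a bounded open interval that make it, with its usual order, an ordered field isomorphic to $\R$. Let $\Cal R$ define a function $f$ as in Theorem C. If $\Cal R$ defines a dense $\omega$-order, then it is field-type by Theorem C. Suppose that it defines no dense $\omega$-order and is not field-type. By \cite[Theorem A]{HW}, the closed definable set of points at which $f$ is not locally affine is nowhere dense, and by \cite[Theorem D]{FHW} it is null. Then the range of $f'$ is null, so $f$ is affine, a contradiction. Thus $\Cal R$ is always field-type.

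On the other hand, type B structures are not field-type \cite[Fact 1.3]{HW}. So the functions of Theorem D define no such field.

\subsection*{3} It is also asked in \cite[Section 1.2]{HW} whether a type B structure can interpret an infinite field. By \cite[Theorem F]{HW}, a structure that defines a non-affine $C^1$ function and is not field-type defines a copy of $(\Cal P(\N),\N,\in,+,\cdot)$. Hence the type B structure $\Cal S$ interprets the real field. Moreover, for the function $f$ of Theorem D, the set $S$ from the proof of Theorem C is infinite and full. So Theorem A has content even in structures where the conclusion of \cite[Theorem A]{HT} fails.

\subsection*{4} We have not found the corresponding threshold for linear functions. A type B structure defines $x\mapsto\alpha x$ for only countably many $\alpha$ \cite[Theorem C]{FHW}. If it also defines $\N$, then each such $\alpha$ is rational or quadratic \cite[Theorem B]{HT}. We do not know whether a type B structure can define multiplication by a transcendental number.

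\begin{thebibliography}{99}

\bibitem{BH} W. Balderrama and P. Hieronymi, \emph{Definability and decidability in expansions by generalized Cantor sets}, arXiv:1701.08426.

\bibitem{CRF} A. Block Gorman, P. Hieronymi, E. Kaplan, R. Meng, E. Walsberg, Z. Wang, Z. Xiong and H. Yang, \emph{Continuous regular functions}, Log. Methods Comput. Sci. 16 (2020); arXiv:1901.03366.

\bibitem{CLR} \'E. Charlier, J. Leroy and M. Rigo, \emph{An analogue of Cobham's theorem for graph directed iterated function systems}, Adv. Math. 280 (2015), 86--120; arXiv:1310.0309.

\bibitem{ER} C. C. Elgot and M. O. Rabin, \emph{Decidability and undecidability of extensions of second (first) order theory of (generalized) successor}, J. Symbolic Logic 31 (1966), 169--181.

\bibitem{feng} D.-J. Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. 18 (2016), 181--193; arXiv:1109.1407.

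\bibitem{FHW} A. Fornasiero, P. Hieronymi and E. Walsberg, \emph{How to avoid a compact set}, Adv. Math. 317 (2017), 758--785; arXiv:1612.00785.

\bibitem{discrete} P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. 138 (2010), 2163--2168.

\bibitem{two} P. Hieronymi, \emph{Expansions of the ordered additive group of real numbers by two discrete subgroups}, J. Symb. Log. 81 (2016), 1007--1027; arXiv:1407.7002.

\bibitem{HT} P. Hieronymi and M. Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. 142 (2014), 3259--3267.

\bibitem{HW} P. Hieronymi and E. Walsberg, \emph{A tetrachotomy for expansions of the real ordered additive group}, Selecta Math. (N.S.) 27 (2021); arXiv:1709.03150.

\bibitem{MPP} D. Marker, Y. Peterzil and A. Pillay, \emph{Additive reducts of real closed fields}, J. Symbolic Logic 57 (1992), 109--117.

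\bibitem{thomas} W. Thomas, \emph{A note on undecidable extensions of monadic second order successor arithmetic}, Arch. Math. Logik Grundlagenforsch. 17 (1975), 43--44.

\end{thebibliography}

\end{document}
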